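\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\proper}{{\operatorname{prop}}}
\newcommand{\proj}{{\operatorname{proj}}}
\newcommand{\perf}{{\operatorname{perf}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\osi}{\overset{\sim}{\longleftarrow}}
\renewcommand{\phi}{\varphi}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
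\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title{Formal arcs and the birational category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Localisation, birational geometry, arcs, R-equivalence, imperfect fields.}
\subjclass[2020]{14E05, 14E18, 14G17}

\begin{abstract}
Kahn and Sujatha showed that, in the category of smooth varieties localised
at birational morphisms, the morphisms to a proper variety are
$R$-equivalence classes. We compute the morphisms to an arbitrary smooth
variety, over any field and without resolution of singularities: they are
classes of Laurent series points, two points being identified when they lie,
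after ramification, on a common formal plane. We also show that the other
half of their theorem, a full faithfulness statement for smooth proper
varieties with enough smooth models, becomes false over every imperfect field
if the condition on models is dropped.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $Y$ be a smooth proper variety over a field $F$. Two rational points of
$Y$ are $R$-equivalent when a chain of rational curves joins them. One
outcome of this paper is that the whole chain may be replaced by a single
germ of surface: \emph{two points are $R$-equivalent if and only if some
rational map $\Spec F[[s,t]]\dashrightarrow Y$ contracts the two coordinate
axes onto them}. Homotopies of this kind also behave well on open varieties,
and they will give us all the Hom sets of the birational category.

Let us recall the setting. Write $\Sm$ for the category of smooth
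$F$-varieties, $S_b$ for the class of birational morphisms, and $[X,Y]$ for
the set of morphisms from $X$ to $Y$ in the localisation $S_b^{-1}\Sm$.
Building on work of Asok and Morel \cite[\S 6]{am}, Kahn and Sujatha proved
the following two statements \cite[Th.~1]{ks}:
\begin{itemize}
\item[(A)] If $Y$ is \emph{proper}, then $[X,Y]\simeq Y(F(X))/R$.
\item[(B)] The functor $S_b^{-1}\Sm_*^\proper\to S_b^{-1}\Sm$ is fully
faithful, where $\Sm_*^\proper$ consists of the smooth proper varieties whose
function field \emph{has a cofinal set of smooth proper models}.
\end{itemize}

In characteristic $0$, Hironaka's theorem makes both restrictions harmless.
In characteristic $p$ they matter, since one does not know how to compactify
$Y$ without singularities. Statement (A) has since been placed in a
homotopical framework by Cisinski and Kahn \cite{ck}, and Maity \cite{maity}
has extended it in that framework to singular proper targets; these results
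still require properness. We remove the restriction in (A), and we show that
the one in (B) cannot be removed.

For an extension $K/F$, let $\Lambda_K$ be the semi-local ring of $K[[s,t]]$
at the two primes $(s)$ and $(t)$. Say that $a,b\in Y(K((t)))$ are
\emph{directly homotopic} if there is $h\in Y(\Lambda_K)$ with
\[h(t,0)=a,\qquad h(0,t)=b.\]
Let $\Pi_K(Y)$ be the quotient of $Y(K((t)))$ by the equivalence relation
that this generates.

\begin{Th}[{cf. Th. \ref{t.hom} and \ref{t.one}}]\label{T1}
Let $X,Y$ be any two smooth $F$-varieties, and let $K=F(X)$.\\
a) There are natural bijections
\[[X,Y]\simeq\Pi_K(Y)\simeq\Pi_K(\Spec F(Y)).\]
b) Two points $a,b\in Y(K((t)))$ define the same morphism if and only if
$a(t^m)$ and $b(t^m)$ are directly homotopic for some $m\ge1$.
\end{Th}

Thus a morphism from $X$ to $Y$ is a class of $F$-embeddings
$F(Y)\to F(X)((t))$, and a single embedding $F(Y)\to\Lambda_{F(X)}$ witnesses
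the equality of two morphisms. For $X=\Spec F$ and $Y$ proper, this describes
$Y(F)/R$ in terms of the field $F(Y)$ alone. Merkurjev had asked for such a
description; the one given in \cite[Th.~2]{ks} uses chains of elementary
relations between places.

The second result compares these sets with $R$-equivalence on the proper
models of $Y$, which may be singular. The set $[K,Y]$ is defined for any
separable extension $K/F$ by a passage to the limit (\S\ref{s.rings}); it
equals $[X,Y]$ when $K=F(X)$.

\begin{Th}[{cf. Prop. \ref{p.reg} and Th. \ref{t.perf}}]\label{T2}
Let $Y$ be a smooth $F$-variety.\\
a) If $Z$ is a regular proper model of $Y$, then $[K,Y]\simeq Z(K)/R$ for any
separable extension $K/F$.\\
b) Suppose $F$ perfect. There is a morphism $Z_1\to Z_0$ of proper models of
$Y$ such that, for any perfect extension $K/F$,
\[[K,Y]\simeq\varprojlim_Z Z(K)/R\simeq
\IM\big(Z_1(K)/R\to Z_0(K)/R\big),\]
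where $Z$ runs through all proper models of $Y$.
\end{Th}

Part a) contains (A), of which we get a new proof. Part b) shows for example
that $[\Spec F,Y]$ is always finite when $F$ is finite.

One might expect the condition in (B) to be a temporary substitute for
resolution of singularities. Over an imperfect field, it is not:

\begin{Th}[{cf. Th. \ref{t.full} and \ref{t.faith}}]\label{T3}
Let $F$ be any imperfect field, and let $\sC$ be the category of smooth
proper, or of smooth projective, $F$-varieties.\\
a) The functor $S_b^{-1}\sC\to S_b^{-1}\Sm$ is neither full nor faithful.\\
b) There are two birationally equivalent smooth projective threefolds which
are not isomorphic in $S_b^{-1}\sC$.
\end{Th}

In particular, no zig-zag of birational morphisms between smooth proper
varieties joins these two threefolds. We do not settle the case of a perfect
field of characteristic $p$, nor the extension of Theorem \ref{T2} b) to
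imperfect $K$: see Section \ref{s.open}.

Several of our tools have earlier sources. The idea of joining two arcs
inside a regular surface is taken from Gabber's letter \cite[App.~B]{ks}. The
homotopy of Example \ref{e.basic} c) is a local form of Colliot-Th\'el\`ene's
argument in \cite[App.~A]{ks}; compare the argument with slopes in
\cite{maity}. Specialising morphisms along a discrete valuation ring goes
back to \cite{am}. In place of resolution we use Popescu's theorem
\cite{popescu} for Theorem \ref{T1}, and Temkin's inseparable local
uniformisation \cite{temkin} for Theorem \ref{T2} b). A different failure of
full faithfulness, for varieties of bounded dimension, was found by
Kumallagov \cite{kum}.

Here is the plan. Section \ref{s.prel} contains two preliminary lemmas. In
Section \ref{s.arcs} we show that $\Pi_K$ inverts birational morphisms, and
deduce Theorem \ref{T1} a). In Section \ref{s.comp} we merge two formal
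planes into one, which gives Theorem \ref{T1} b). Theorem \ref{T2} is proven
in Section \ref{s.R} and Theorem \ref{T3} in Section \ref{s.imp}.

\subsection*{Conventions} A variety is an integral separated $F$-scheme of
finite type; its generic point is $\eta_Y=\Spec F(Y)$. A model of $Y$ is a
variety with function field $F(Y)$. Morphisms are over $F$. A separable
extension need not be algebraic or finitely generated.

\section{Preliminaries and notation}\label{s.prel}

\subsection{Points with values in a ring}\label{s.rings}
Call an $F$-algebra $A$ \emph{ind-smooth} if it is a filtered direct limit of
smooth integral $F$-algebras $B_i$. For $Y\in\Sm$ we then set
\[[A,Y]=\varinjlim\,[\Spec B_i,Y].\]
As smooth algebras are finitely presented, this set does not depend on the
system $(B_i)$, and it is functorial in $A$ and in $Y\in S_b^{-1}\Sm$. Since
$Y(A)=\varinjlim Y(B_i)$, there is a natural map $Y(A)\to[A,Y]$. We have
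$[F(X),Y]=[X,Y]$ for $X\in\Sm$.

\begin{lemma}\label{l.ind}
a) Let $A$ be ind-smooth and let $A'\ne0$ be a ring of fractions of $A$. Then
$A'$ is ind-smooth and $[A,Y]\iso[A',Y]$.\\
b) If $K/F$ is separable, $K[[z_1,\dots,z_n]]$ is ind-smooth for all $n\ge0$.
\end{lemma}

\begin{proof}
a) The ring $A'$ is the filtered limit of the $B_i[1/b]$, where $b\in B_i$
becomes invertible in $A'$, and $\Spec B_i[1/b]\to\Spec B_i$ is birational.

b) If $F'/F$ is finite and purely inseparable, $K\otimes_FF'$ is a field, so
$K[[z]]\otimes_FF'=(K\otimes_FF')[[z]]$ is regular. By Popescu's theorem
\cite{popescu}, a geometrically regular Noetherian $F$-algebra is a filtered
limit of smooth $F$-algebras. As $K[[z]]$ is a domain, we may replace each of
them by one of its factors.
\end{proof}

\subsection{Newton's lemma}
A \emph{chart} of $Y\in\Sm$ is an open subset $U$ identified with a closed
subscheme $\{f=0\}$ of some $\A^M$, where $f=(f_1,\dots,f_r)$ has a Jacobian
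matrix $J$ of rank $r$ at all points of $U$. Charts cover $Y$. We need a form
with denominators of a classical lemma (compare \cite[\S 5]{artin}). A vector
is said to lie in a module if all its entries do.

\begin{lemma}\label{l.newton}
For every chart $U$ there is an integer $N\ge1$ with the following property.
Let $K/F$ be an extension, $A=K[[z_1,\dots,z_n]]$, $\delta\in A-\{0\}$, and
let $I\ne A$ be an ideal. If a vector $\xi\in\delta^{-1}A$ satisfies
$f(\xi)\in\delta^NI$, there exists $\xi'\in U(A[1/\delta])$ with
$\xi'-\xi\in I$.
\end{lemma}

\begin{proof}
Choose polynomial matrices $G,E_1,\dots,E_r$ such that $JG=1+E$ with
$E=\sum f_iE_i$. Then
\[f(x+G(x)w)=f(x)+w+E(x)w+Q(x,w),\]
where all terms of $Q$ have degree $\ge2$ in $w=(w_1,\dots,w_r)$. Let $N$
bound the degrees in $x$ of $G$, $Q$ and the $E_i$. We look for $\xi'$ in the
form $\xi+\delta^NG(\xi)w$ with $w\in I$. The equation $f(\xi')=0$ reads
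\[w=-\delta^{-N}f(\xi)-E(\xi)w-\delta^{-N}Q(\xi,\delta^Nw).\]
The right hand side is a polynomial in $w$ with coefficients in $A$, and its
constant and linear coefficients are in $I$. So it is a contraction, for the
$\fm_A$-adic metric, of the complete space of vectors $w\in I$, and it has a
fixed point. Finally $\delta^NG(\xi)$ has its entries in $A$.
\end{proof}

\section{Arcs and morphisms}\label{s.arcs}

In this section and the next, $K$ is an extension of $F$. It is arbitrary
except in \S\ref{s.hom}.

\subsection{Homotopy of arcs}

\begin{defn}
Let $Y$ be an $F$-scheme. An \emph{arc} of $Y$ is an element of $Y(K((t)))$.
A \emph{homotopy} is an element $h\in Y(\Lambda_K)$; its \emph{ends} are the
arcs $h(t,0)$ and $h(0,t)$, which are said to be \emph{directly homotopic}.
Two arcs are \emph{homotopic} if they are joined by a chain of homotopies. We
write $\Pi_K(Y)$ for the set of homotopy classes of arcs.
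\end{defn}

Clearly $\Pi_K$ is a functor. Homotopies are produced by the following lemma.
Given a nonzero $\delta\in K[[z_1,\dots,z_n]]$, we say that
$\alpha\in(tK[[t]])^n$ is \emph{admissible} if $\delta(\alpha)\ne0$.

\begin{lemma}\label{l.germ}
a) Admissible vectors exist.\\
b) If $g\in Y(K[[z]][1/\delta])$ and $\alpha,\beta$ are admissible, the arcs
$g(\alpha)$ and $g(\beta)$ are directly homotopic.
\end{lemma}

\begin{proof}
a) Let $z^e$ be the lexicographically smallest monomial of $\delta$. Take
$\alpha_i=t^{w_i}$ with $w_i>\sum_{j>i}e_jw_j$. Every other monomial of
$\delta$ then has a larger order in $t$ than $z^e$.

b) Take $h=g(\alpha(s)+\beta(t))$.
\end{proof}

\begin{exs}\label{e.basic}
a) An arc $a$ is directly homotopic to $a(t^m)$ for all $m\ge1$.\\
b) If $a\in Y(K[[t]])$, it is directly homotopic to the constant arc $a(0)$.\\
c) If $\gamma:\P^1_K\dashrightarrow Y$ is defined at $0$ and $1$, then
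$\gamma(t/(s+t))$ is a homotopy between the constant arcs $\gamma(0)$ and
$\gamma(1)$. Hence there is a natural map $Y(K)/R\to\Pi_K(Y)$.
\end{exs}

Invariance under homotopy may be checked locally:

\begin{lemma}\label{l.local}
Let $(U_i)$ be an open cover of a variety $Y$, and let $\kappa$ be a map from
the set of arcs of $Y$ to some set. Suppose that, for all $i$, all
$\delta\ne0$ and all $g\in U_i(K[[s,t]][1/\delta])$, the element
$\kappa(g(\alpha))$ is independent of the admissible vector $\alpha$. Then
$\kappa$ factors through $\Pi_K(Y)$.
\end{lemma}

\begin{proof}
A homotopy $h$ extends to an open subset of $\Spec K[[s,t]]$. The generic
points of the two axes have neighbourhoods $\{\delta_0\ne0\}$ and
$\{\delta_1\ne0\}$, each of which is mapped into some $U_i$. If $\gamma$ is
admissible for $\delta_0\delta_1$, then
$\kappa(h(t,0))=\kappa(h(\gamma))=\kappa(h(0,t))$.
\end{proof}

\subsection{Birational invariance}
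We give $Y(K((t)))$ its $t$-adic topology.

\begin{lemma}\label{l.open}
Let $U$ be a chart, $A=K[[z_1,\dots,z_n]]$ and $g\in U(A[1/\delta])$. Let
$\alpha,\beta$ be admissible. Then any arc close enough to $g(\alpha)$ is
directly homotopic to any arc close enough to $g(\beta)$.
\end{lemma}

\begin{proof}
Replacing $\delta$ by a power, we may assume that $g\in\delta^{-1}A$. Take new
variables $u=(u_1,\dots,u_M)$ and put $\xi=g+\delta^eu$. For $e$ large we have
$f(\xi)=\delta^N\phi$, where the entries of $\phi$ lie in the ideal $(u)$ of
$A[[u]]$. Let $I$ be the ideal that they generate. Lemma \ref{l.newton} gives
$\xi'\in U(A[[u]][1/\delta])$ with $\xi'-\xi\in I$.

An arc $a$ close to $g(\alpha)$ lies in $U$ and may be written
\[a=g(\alpha)+\delta(\alpha)^e\mu=\xi(\alpha,\mu),\qquad \mu\in(tK[[t]])^M.\]
As $f(a)=0$, the ideal $I$ vanishes at $(\alpha,\mu)$, so
$a=\xi'(\alpha,\mu)$. Similarly, an arc close to $g(\beta)$ has the form
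$\xi'(\beta,\nu)$. We conclude by Lemma \ref{l.germ} b).
\end{proof}

\begin{prop}\label{p.bir}
For $Y\in\Sm$, the map $\Pi_K(\eta_Y)\to\Pi_K(Y)$ is bijective. In
particular, $\Pi_K$ induces a functor on $S_b^{-1}\Sm$.
\end{prop}

\begin{proof}
Call an arc \emph{generic} if it factors through $\eta_Y$. A homotopy with
generic ends factors through $\eta_Y$, because it sends both closed points of
$\Spec\Lambda_K$ to $\eta_Y$.

Generic arcs are dense. Indeed, an \'etale map from an open subset of $Y$ to
$\A^n$ is a local homeomorphism on $K((t))$-points. As $K((t))$ has infinite
transcendence degree over $K$, every ball of $K((t))^n$ contains a point with
algebraically independent coordinates, and an arc above such a point is
generic.

Let $a$ be an arc. By Lemma \ref{l.open} with $g=a$ and $\alpha=\beta=t$, all
generic arcs close enough to $a$ have the same class
$\kappa(a)\in\Pi_K(\eta_Y)$, and $\kappa(a)$ maps to the class of $a$ in
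$\Pi_K(Y)$. If $a$ is generic, $\kappa(a)$ is its class. Lemma \ref{l.open}
also shows that $\kappa$ satisfies the hypothesis of Lemma \ref{l.local} for
the cover by charts. So $\kappa$ induces an inverse to the given map.
\end{proof}

\subsection{Computing the Hom sets}\label{s.hom}
Suppose $K/F$ separable. By Lemma \ref{l.ind}, we may define the \emph{class}
of an arc of $Y\in\Sm$ by the composition
\[\cl:Y(K((t)))\to[K((t)),Y]\osi[K[[t]],Y]\xrightarrow{t=0}[K,Y].\]
On constant arcs, this is the natural map $Y(K)\to[K,Y]$.

\begin{thm}\label{t.hom}
The map $\cl$ induces a bijection $\Pi_K(Y)\iso[K,Y]$, natural in
$Y\in S_b^{-1}\Sm$.
\end{thm}

\begin{proof}
A homotopy defines an element of $[\Lambda_K,Y]\simeq[K[[s,t]],Y]$, and the
class of either end is the image of this element under $s,t\mapsto0$. So
$\cl$ factors through $\Pi_K(Y)$. It is natural on $\Sm$, hence on
$S_b^{-1}\Sm$ by Proposition \ref{p.bir}.

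An element of $[K,Y]$ is represented by a pair $(x,\phi)$, where $x\in V(K)$
and $\phi\in[V,Y]$ for a smooth affine variety $V$. Viewing $x$ as a constant
arc, we put
\[\ev(x,\phi)=\phi_*(x)\in\Pi_K(Y).\]
This defines a map $\ev:[K,Y]\to\Pi_K(Y)$. We have
$\cl(\phi_*x)=\phi_*\cl(x)=(x,\phi)$, so $\cl\circ\ev$ is the identity.

It remains to see that $\ev$ is surjective. Let $a$ be an arc of $Y$. Since
$K[[t]]$ is ind-smooth, there are a smooth affine variety $V$, a point
$\tilde a\in V(K[[t]])$, an open subset $j:V'\hookrightarrow V$ containing the
generic point of $\tilde a$, and a morphism $g:V'\to Y$ with $a=g(\tilde a)$.
By Example \ref{e.basic} b), we have in $\Pi_K(Y)$
\[a=(gj^{-1})_*\tilde a=(gj^{-1})_*\tilde a(0)=\ev(\tilde a(0),gj^{-1}).
\qedhere\]
\end{proof}

Together with Proposition \ref{p.bir}, this proves Theorem \ref{T1} a).

\section{Composition of homotopies}\label{s.comp}

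Two homotopies with a common end give a map on the union $xz=0$ of two planes
in $3$-space, defined away from some hypersurface $\delta=0$. We construct a
single formal plane which stays so close to this union that Newton's lemma
applies on it.

\subsection{A formal plane}

\begin{lemma}\label{l.plane}
Let $\delta\in K[[x,y,z]]$ be such that $\delta(0,y,0)$ has finite order $k$.
Let $n\ge1$, $\ell>k$ and $m=\ell+kn$. There is a local $K$-homomorphism
$\sigma:K[[x,y,z]]\to K[[s,t]]$ such that
\begin{itemize}
\item[(i)] $\sigma(x)\in(s^\ell)$, $\sigma(y)=st$ and $\sigma(z)\in(t^\ell)$;
\item[(ii)] $\sigma(x)\equiv s^m\pmod t$ and $\sigma(z)\equiv t^m\pmod s$;
\item[(iii)] $\sigma(\delta)\ne0$, and $(st)^\ell\sigma(\delta)^n$ divides
$\sigma(xz)$.
\end{itemize}
\end{lemma}

\begin{proof}
After multiplying $\delta$ by a unit, we may write
$\delta=y^k+x\alpha+z\beta$. Given $p_1,p_2\in K[[s,t]]$, put $P_1=t^k+p_1$
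and $P_2=s^k+p_2$, and define $\sigma$ by
\[\sigma(x)=s^\ell P_2^n,\qquad\sigma(y)=st,\qquad\sigma(z)=t^\ell P_1^n.\]
Since $\ell>k$, the right hand sides of the equations
\[p_1=s^\ell P_2^{n-1}\sigma(\alpha),\qquad
p_2=t^{\ell-k}P_1^n\sigma(\beta)\]
define an $(s,t)$-adic contraction of $K[[s,t]]^2$. Let $(p_1,p_2)$ be its
fixed point. Then (i) is clear. We have $P_1\equiv t^k\pmod s$ and
$P_2\equiv s^k\pmod t$, which gives (ii). Finally
\[\sigma(\delta)=s^kt^k+p_1P_2+t^kp_2=P_1P_2,\]
which gives (iii).
\end{proof}

\subsection{One homotopy is enough}

\begin{thm}\label{t.one}
Two arcs $a,b$ of a smooth variety $Y$ are homotopic if and only if $a(t^m)$
and $b(t^m)$ are directly homotopic for some $m\ge1$.
\end{thm}

\begin{proof}
Write $a\approx b$ for the second condition. It is reflexive and symmetric,
and it implies the first by Example \ref{e.basic} a). We have to show that it
is transitive. As a homotopy $h$ may be replaced by $h(s^m,t^m)$, it suffices
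to prove that $a\approx c$ when there are homotopies $h_1(x,y)$ and
$h_2(y,z)$ with
\[h_1(t,0)=a,\qquad h_1(0,t)=b=h_2(t,0),\qquad h_2(0,t)=c.\]

Let $U=\{f=0\}\subset\A^M$ be a chart containing $b$. The restrictions of
$h_1$ and $h_2$ to $K[[x,y]]_{(x)}$ and $K[[y,z]]_{(z)}$ are points
$\xi_1,\xi_2$ of $U$. Put $A=K[[x,y,z]]$ and
\[\xi=\xi_1(x,y)+\xi_2(y,z)-b(y).\]
Then $\xi\in\delta^{-1}A$ for some $\delta\in A$ such that $\delta(0,y,0)$ has
finite order $k$. The vector $\xi$ restricts to $\xi_1$ on $z=0$ and to
$\xi_2$ on $x=0$. So $\delta^df(\xi)\in xzA$, where $d$ bounds the degrees of
the $f_i$.

Apply Lemma \ref{l.plane} with $n=N+d$, where $N$ is as in Lemma
\ref{l.newton}, and with an integer $\ell>k$ to be chosen below. We get
$f(\sigma\xi)\in\sigma(\delta)^N(st)^\ell K[[s,t]]$. By Lemma \ref{l.newton},
there is a point $\xi'$ of $U$ with values in the fraction field of
$K[[s,t]]$, such that
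\[\xi'-\sigma\xi\in(st)^\ell K[[s,t]].\]
We claim that, for $\ell$ large, $\xi'$ extends to a homotopy between
$a(t^m)$ and $c(t^m)$. The conclusions of Lemma \ref{l.plane} being symmetric,
it is enough to work at the prime $(t)$. Let $v$ be the corresponding
valuation.

By (i) and (ii), $v(\sigma\psi)=\ord_y\psi$ for all $\psi\in K[[x,y]]$. Thus
$\sigma$ induces a local homomorphism $K[[x,y]]_{(y)}\to K[[s,t]]_{(t)}$. The
point $\sigma h_1\in Y(K[[s,t]]_{(t)})$ has generic value $\sigma\xi_1$ and
reduction $a(s^m)$. Put $\delta_1=\delta(x,y,0)$. Then
$\xi-\xi_1\in z(\delta\delta_1)^{-1}A$. Since
$v(\sigma\delta_1)\le k<\ell\le v(\sigma z)$, we also have
$v(\sigma\delta)\le k$. Therefore
\begin{equation}\label{eq.close}
v(\xi'-\sigma\xi_1)\ge\ell-2k.
\end{equation}

Let $V\subseteq Y$ be an affine open subset containing $a$; it contains the
image of $\xi_1$. Choose a polynomial $q$ on $\A^M$ with $q(\xi_1)\ne0$ and
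$U\cap\{q\ne0\}\subseteq V$. Let $\theta_1,\dots,\theta_e$ generate the
$F$-algebra $\sO(V)$; on $U\cap\{q\ne0\}$ they are polynomials divided by a
power of $q$. The valuations of $q(\sigma\xi_1)$ and of the entries of
$\sigma\xi_1$ do not depend on $\ell$. Hence \eqref{eq.close} implies, for
$\ell$ large,
\[q(\xi')\ne0\quad\text{and}\quad
v\big(\theta_i(\xi')-\theta_i(\sigma\xi_1)\big)>0\text{ for all }i.\]
So $\xi'$ extends to a point of $V(K[[s,t]]_{(t)})$ with the same reduction
as $\sigma h_1$. This proves the claim.
\end{proof}

\begin{ex}
One cannot always take $m=1$. Let $K=F=\mathbf{C}$, let $T$ be a double cover
of an abelian surface having a node $xz=y^2$, and let $Y\to T$ be its minimal
resolution. The arcs $(t,0,0)$ and $(0,0,t)$ specialise in $Y$ to points of
the exceptional line, so they are homotopic. A homotopy between them would
extend to a morphism $\Spec K[[s,t]]\to T$, because $T$ is finite over an
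abelian variety. It would send $x$ and $z$ to unit multiples of $s$ and $t$.
But a unit multiple of $st$ is not a square.
\end{ex}

\section{Arcs and $R$-equivalence}\label{s.R}

\subsection{Proper varieties}

\begin{lemma}\label{l.proper}
For any proper variety $Z$ and any extension $K/F$, the map
$Z(K)/R\to\Pi_K(Z)$ is bijective.
\end{lemma}

\begin{proof}
Every arc $a$ extends to $K[[t]]$ and is homotopic to $a(0)$. So it suffices
to show that the ends $a,b$ of a homotopy $h$ have $R$-equivalent
specialisations $a(0),b(0)$. By elimination of indeterminacies
\cite[Th.~26.1]{lipman}, $h$ extends to a morphism $S\to Z$, where
$S\to\Spec K[[s,t]]$ is a sequence of blow-ups at closed points. The strict
transforms of the axes meet the closed fibre in two $K$-points, which map to
$a(0)$ and $b(0)$. Any two $K$-points of this fibre are $R$-equivalent in it,
by induction on the number of blow-ups \cite[App.~B, (1)]{ks}.
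\end{proof}

Applying Theorem \ref{t.one} to constant arcs, we get the statement with which
we began:

\begin{cor}
Two $K$-points of a smooth proper variety $Y$ are $R$-equivalent if and only
if they are the ends of a single $h\in Y(\Lambda_K)$.\qed
\end{cor}

Let $Y\in\Sm$ and let $K/F$ be separable. For every proper model $Z$ of $Y$ we
now have a \emph{specialisation map}
\[\spe_Z:[K,Y]\simeq\Pi_K(\eta_Y)\to\Pi_K(Z)\simeq Z(K)/R.\]
These maps are compatible with morphisms of models.

\begin{prop}\label{p.reg}
If $Z$ is regular, $\spe_Z$ is bijective.
\end{prop}

\begin{proof}
A regular point with separable residue field is smooth \cite[17.15.1]{ega4}.
As $K((t))/F$ is separable, all arcs of $Z$, hence all homotopies, lie in the
smooth locus of $Z$. Apply Proposition \ref{p.bir} to this smooth locus.
\end{proof}

\subsection{Perfect fields}

\begin{thm}\label{t.perf}
Let $F$ be perfect and $Y\in\Sm$.\\
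a) There is a proper model $Z_0$ of $Y$ such that $\spe_{Z_0}$ is injective
for every perfect extension $K/F$.\\
b) Any proper model $Z$ is dominated by a proper model $Z'$ such that, for
every perfect extension $K/F$, the maps $\spe_Z$ and $Z'(K)/R\to Z(K)/R$ have
the same image.\\
c) For such $K$, we have $[K,Y]\iso\varprojlim_Z Z(K)/R$.
\end{thm}

In characteristic $0$ this follows from Proposition \ref{p.reg} and
Hironaka's theorem, so we assume that $F$ has characteristic $p>0$. Let
$L=F(Y)$, with perfect closure $L^\perf$. A \emph{test algebra} is a smooth
$F$-subalgebra of $L^\perf$ whose fraction field contains $L$. Temkin's
theorem \cite[Th.~1.3.2]{temkin}, applied to the finite extensions of $L$ in
$L^\perf$, gives:
\begin{quote}\it
If $V$ is a valuation ring of $L^\perf$ containing $F$, every finite subset
of $V$ lies in a test algebra contained in $V$.
\end{quote}
Recall also that the valuation rings containing a given subalgebra form a
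quasi-compact space \cite[Ch.~VI, \S 17]{zs}.

For a test algebra $B$ and a proper model $Z$, let $Z_B\subseteq Z$ be the
open set of those $z$ such that $B\subseteq\sO_{Z,z}^\perf$. There is a
morphism $Z_B^\perf\to\Spec B$, hence a natural map
\begin{equation}\label{eq.lift}
Z_B(A)\to(\Spec B)(A)
\end{equation}
for every perfect $F$-algebra $A$. Say that $Z$ is \emph{adapted} to $B$ if
every valuation ring containing $B$ has its centre in $Z_B$. If $q$ is a
power of $p$ with $B^q\subseteq L$, this holds as soon as the rational map
from $Z$ to some projective closure of $\Spec B^q$ is a morphism. Taking
closures of graphs, we see that the models adapted to a given finite set of
test algebras are cofinal.

\begin{proof}[Proof of Theorem \ref{t.perf}]
a) Choose finitely many test algebras $B_i$ such that every valuation ring of
$L^\perf/F$ contains one of them. For each pair $(i,j)$, choose finitely many
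test algebras $B_{ijk}\supseteq B_iB_j$ such that every valuation ring
containing $B_iB_j$ contains one of them. Let $Z=Z_0$ be adapted to all these
algebras. Since every point of $Z$ is the centre of a valuation, we have
\begin{equation}\label{eq.cover}
Z=\bigcup_iZ_{B_i},\qquad Z_{B_i}\cap Z_{B_j}=\bigcup_kZ_{B_{ijk}}.
\end{equation}

For a test algebra $B$, Proposition \ref{p.bir} gives a map
\[\tau_B:\Pi_K(\Spec B)\simeq\Pi_K(\eta_{\Spec B})\to\Pi_K(\eta_Y),\]
compatible with inclusions of test algebras. As $K$ is perfect, the perfect
closure of $K((t))$ is the union of the $K((t^{1/q}))$. By \eqref{eq.lift}, an
arc $a$ of $Z_B$ thus defines a point of $\Spec B$ with values in some
$K((t^{1/q}))$. Renaming the variable, we get an arc $a_B$ of $\Spec B$. Its
class is independent of $q$ by Example \ref{e.basic} a).

For an arc $a$ of $Z_{B_i}$, put $\kappa(a)=\tau_{B_i}(a_{B_i})$. By
\eqref{eq.cover}, this is independent of $i$ and defines $\kappa$ on all arcs
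of $Z$. Let $g\in Z_{B_i}(K[[s,t]][1/\delta])$. By \eqref{eq.lift} again, $g$
defines a point $\tilde g$ of $\Spec B_i$ with values in some
$K[[s^{1/q},t^{1/q}]][1/\delta]$. For admissible $\alpha$, the arc
$g(\alpha)_{B_i}$ is given by $\tilde g(\alpha^{1/q})$. Its class is
independent of $\alpha$, by Lemma \ref{l.germ} b) in the variables
$s^{1/q},t^{1/q}$. So $\kappa$ factors through $\Pi_K(Z)$, by Lemma
\ref{l.local}. If $a$ is generic, $\kappa(a)$ is the class of $a(t^q)$, that
is, of $a$. Thus $\kappa$ is a retraction of $\spe_Z$.

b) This time, choose the $B_i$ so that in addition each of them contains the
ring of a nonempty affine open subset of $Z$. Let $Z'$ dominate $Z$ and be
adapted to the $B_i$. The image in $Z(K)$ of a point of $Z'(K)$ comes from a
$K$-point of some $\Spec B_i$. By Proposition \ref{p.bir}, the latter is
homotopic to a generic arc, and this arc maps to a generic arc of $Z$. So the
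image of $Z'(K)/R$ is contained in that of $\spe_Z$. The other inclusion is
clear.

c) Injectivity follows from a). Let $(z_Z)$ be an element of the inverse
limit. By b), each $z_Z$ has the form $\spe_Z(\phi_Z)$. By a), $\phi_Z$ is the
same for all $Z$ dominating $Z_0$.
\end{proof}

Theorem \ref{T2} b) follows, with $Z_1=Z_0'$.

\section{Smooth proper varieties over an imperfect field}\label{s.imp}

In this section $F$ is imperfect, of characteristic $p$; in particular it is
infinite. We write $\sC$ for the category of smooth proper varieties or for
that of smooth projective varieties.

\subsection{Wild points}

\begin{defn}
A point of an $F$-scheme is \emph{wild} if its residue field contains a
$p$-th root of some $a\in F-F^p$.
\end{defn}

Any point above a wild point is wild. The examples rest on the following
fact.

\begin{lemma}\label{l.wild}
Let $g:Z'\to Z$ be a proper birational morphism of smooth varieties, and let
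$E\subset Z'$ be an exceptional prime divisor. Then the generic point of
$g(E)$ is not wild.
\end{lemma}

\begin{proof}
Let $a\in F-F^p$. We first note that, for any regular function $w$ on a smooth
variety $V$, the equation $w^p=a$ defines a regular divisor. Indeed, at a
point $z$ where it holds, the ring
\[\sO_{V,z}\otimes_FF(a^{1/p})\simeq\sO_{V,z}[\theta]/(\theta^p+w^p-a)\]
is regular, so that $w^p-a\notin\fm_z^2$.

Suppose that the generic point $c$ of $g(E)$ is wild. After shrinking $Z$
around $c$, we find $a$ and $w$ such that $H=\{w^p=a\}$ contains $c$. The
divisor $g^{-1}(H)$ is regular, so its irreducible components are disjoint.
One of them is $E$. The fibre $g^{-1}(c)$ lies in $g^{-1}(H)$ and meets both
$E$ and the strict transform of $H$. But it is connected by Zariski's main
theorem, a contradiction.
\end{proof}

\begin{rk}
A variety of positive dimension has wild closed points, since $\A^1$ has
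infinitely many. Blowing up such a point, we see from Lemma \ref{l.wild} that
$\Sm_*^\proper$ has no object of dimension $\ge2$. So (B) only concerns
dimension $\le1$ here, and the remark on surfaces which follows
\cite[Def.~4.2.1]{ks} requires a perfect base field.
\end{rk}

\subsection{A birational functor}
Let $T$ be an $F$-scheme which is finite over an abelian variety, and let
$\Sigma\subset T$ be a finite set of wild closed points. For $Z\in\sC$, let
$\Phi(Z)$ be the set of pairs $(u,\sL)$, with $u:Z\to T$ a morphism and
$\sL\in\Pic Z$, such that every point of $T-\Sigma$ has an open neighbourhood
$V$ with $\sL$ trivial on $u^{-1}(V)$. This defines a contravariant functor
on $\sC$.

\begin{prop}\label{p.phi}
a) $\Phi$ inverts birational morphisms.\\
b) Let $Y$ be smooth projective, and let $\pi:Y\to T$ be an isomorphism over
$T-\Sigma$. Then $\Mor(Z,Y)\iso S_b^{-1}\sC(Z,Y)$ for all $Z\in\sC$.
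\end{prop}

\begin{proof}
a) Let $g:Z'\to Z$ be a birational morphism in $\sC$. A morphism from $Z'$ to
an abelian variety factors uniquely through $Z$, by Weil's extension theorem.
Since $g_*\sO_{Z'}=\sO_Z$, the same holds for morphisms to $T$. Next, we have
\[\Pic Z'=g^*\Pic Z\oplus\bigoplus_E\Z E,\]
where $g^*$ is injective and $E$ runs through the exceptional prime divisors.
The same decomposition holds above any open subset of $Z$, with those $E$
whose image meets it.

Let $(ug,\sL')\in\Phi(Z')$. By Lemma \ref{l.wild}, no $E$ is mapped into
$\Sigma$. So every $E$ meets an open set $g^{-1}u^{-1}(V)$ on which $\sL'$ is
trivial, and its coefficient in $\sL'$ vanishes. Thus $\sL'=g^*\sL$ for a
unique $\sL$, which is trivial on the sets $u^{-1}(V)$.

b) Embed $Y$ in a projective space and let $h:Z'\to Y$ be a morphism. Then
$(\pi h,h^*\sO(1))\in\Phi(Z')$, so $h^*\sO(1)=g^*\sL$ by a). The sections
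defining $h$ descend to $\sL$, and they generate it because $g$ is
surjective. Hence $h$ factors uniquely through $Z$, and $\Mor(-,Y)$ is a
functor on $S_b^{-1}\sC$. By Yoneda's lemma, $\phi\mapsto\phi^*(1_Y)$ is then
inverse to the map of the statement.
\end{proof}

\subsection{Conic bundles}\label{s.conic}
We recall the standard crepant resolutions of $xy=f_1\cdots f_r$ (compare
\cite{reid}). Let $S$ be a smooth projective geometrically connected surface.
Let $D_1,\dots,D_r$ be smooth curves on $S$, not necessarily distinct, with
local equations $f_j$. Let $x$ be the coordinate on $\P^1$, and let $\bar W$
be the blow-up of $S\times\P^1$ along the ideal $(x,f_1\cdots f_r)$. It does
not depend on the order of the curves.

On the other hand, blow up $D_1\times0$ in $S\times\P^1$, then the copy of
$D_2$ in the strict transform of $S\times0$, and so on. We obtain a smooth
projective threefold $W=W(D_1,\dots,D_r)$. Put $x_j=x/(f_1\cdots f_{j-1})$ and
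$y_j=1/x_{j+1}$. Locally over $S$, the variety $W$ is covered by two affine
lines over $S$, with coordinates $1/x$ and $x_{r+1}$, and by the open sets
\[U_j=\{x_jy_j=f_j\}\subset S\times\A^2\qquad(1\le j\le r).\]
The variety $\bar W$ is covered by the same two affine lines and by
$\{xy=f_1\cdots f_r\}$. There is a birational morphism $\rho:W\to\bar W$,
given on $U_j$ by
\[x=x_jf_1\cdots f_{j-1},\qquad y=y_jf_{j+1}\cdots f_r.\]
It is an isomorphism outside the closed subset $\Delta\subset\bar W$ where
$x=y=0$ and at least two of the $f_j$ vanish. If exactly $l\ge2$ of the $f_j$
vanish at $P\in S$, the fibre of $W$ at $P$ is a chain of $l+1$ projective
lines over $F(P)$, and $\rho$ contracts the $l-1$ inner ones.

\begin{lemma}\label{l.normal}
Let $P\in D_j\cap D_{j+1}$ be a closed point, and let
$C\subset U_j\cup U_{j+1}$ be the inner line above $P$ with coordinate $y_j$.
Its conormal bundle in $W$ is $\sO(1)^2$ if $\fm_P=(f_j,f_{j+1})$, and
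$\sO(2)\oplus\sO$ if $f_{j+1}\equiv f_j\pmod{\fm_P^2}$.
\end{lemma}

\begin{proof}
Note that $y_{j+1}=y_jf_{j+1}$. In the first case, the ideal of $C$ is
generated by $(x_j,f_{j+1})$ on $U_j$, and by
$(f_j,y_{j+1})=y_j\cdot(x_j,f_{j+1})$ on $U_{j+1}$. In the second case, write
$\fm_P=(f_j,e)$. The generators are now $(x_j,e)$ and $(y_{j+1},e)$, and
$y_{j+1}\equiv y_j^2x_j$ modulo the square of the ideal.
\end{proof}

We use the following curves. Pick three distinct elements
$a_0,a_1,a_2\in F-F^p$. The binary forms $w_1^p-a_iw_0^p$ span a plane, so
they have nonzero scalar multiples $v_i$ with $v_0+v_1=v_2$. Each $v_i$ defines
a reduced wild point of $\P^1$. Let $S$ be the ruled surface which compactifies
the total space of $\sO_{\P^1}(2p)$, and let $D_1,D_2,D_3$ be the graphs of
the sections
\[0,\qquad v_0v_1,\qquad -v_0^2.\]
The schemes $D_1\cap D_2$, $D_2\cap D_3$ and $D_1\cap D_3$ are defined
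respectively by $v_0v_1$, $v_0v_2$ and $v_0^2$. All their points are wild. The
first two are reduced. The third is supported at the point $P_0$ common to the
three curves, where we may take $f_3\equiv f_1\pmod{\fm_{P_0}^2}$.

\subsection{Removing the other rational curves}
Suppose that $\bar W_{\bar F}$ is partitioned into finitely many smooth
locally closed strata. A morphism from a smooth variety to $\bar W$ will be
called \emph{submersive on strata} if, at every $\bar F$-point, the image of
its differential contains the tangent space to the stratum.

\begin{lemma}\label{l.cover}
There is a finite surjective morphism $T\to\bar W$, \'etale above the strata
of dimension $0$, such that
\begin{itemize}
\item[(i)] $T$ is geometrically irreducible and finite over an abelian
variety;
\item[(ii)] if $V\to\bar W$ is submersive on strata, $T\times_{\bar W}V$ is
smooth of pure dimension $\dim V$.
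\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be the cube of an elliptic curve. Embed $\bar W$ and $A$ in two
complementary linear subspaces of a projective space, and let $J$ be their
join. It is geometrically irreducible of dimension $7$, and
$J^0=J-(\bar W\cup A)$ is a $\mathbf{G}_m$-torsor over $\bar W\times A$. So
$J^0\to\bar W$ is smooth of relative dimension $4$.

Let $T$ be the intersection of $J$ with four general hyperplanes, which may be
chosen over the infinite field $F$. It misses the threefolds $\bar W$ and $A$,
so the linear projections $T\to\bar W$ and $T\to A$ are finite, and surjective
for dimension reasons. By Bertini's theorems \cite[Ch.~I, \S 6]{jou}, $T$ is
geometrically irreducible, and the four hyperplanes cut transversally the
inverse image in $J^0$ of each stratum. For strata of dimension $0$, this says
that $T\to\bar W$ is \'etale above them. If $V$ is submersive on strata, it
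implies that the four equations have independent differentials along their
zero locus in the smooth scheme $J^0\times_{\bar W}V$. This gives (ii).
\end{proof}

If $\rho$ is submersive on strata, $Y=T\times_{\bar W}W$ is a smooth projective
threefold and $Y\to T$ is birational. Indeed, each component of $Y$ is finite
over $W$ and of dimension $3$, so it meets the irreducible open set lying
above $\bar W-\Delta$.

\subsection{The counterexamples}

\begin{thm}\label{t.full}
There are two birationally equivalent smooth projective threefolds which are
not isomorphic in $S_b^{-1}\sC$. The functor $S_b^{-1}\sC\to S_b^{-1}\Sm$ is
not full.
\end{thm}

\begin{proof}
Let $W=W(D_1,D_2,D_3)$ and $W'=W(D_1,D_3,D_2)$. They lie above the same
$\bar W$, and $\Delta$ is a finite set of wild points. Take as strata the
geometric points of $\Delta$ and their complement. Both $W$ and $W'$ are
submersive on strata. Let $T$ be given by Lemma \ref{l.cover}, let
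$\Sigma\subset T$ be the inverse image of $\Delta$, and put
\[Y=T\times_{\bar W}W,\qquad Y'=T\times_{\bar W}W'.\]
Both map isomorphically to $T$ outside $\Sigma$, whence a birational map
$\phi:Y\dashrightarrow Y'$.

Any morphism from a projective line to $T$ is constant. So a curve in $Y$
which is a projective line over some field is a component of a fibre above
$\Sigma$. As $Y\to W$ is \'etale along these fibres, Lemma \ref{l.normal}
shows that all such curves have conormal bundle $\sO(1)^2$. By the same lemma,
$Y'$ contains a projective line above $P_0$ with conormal bundle
$\sO(2)\oplus\sO$. So the varieties $Y$ and $Y'$ are not isomorphic. By
Proposition \ref{p.phi} b), they are not isomorphic in $S_b^{-1}\sC$ either.

The field $K=F(Y)=F(Y')$ is separable over $F$, so $\Sigma(K)=\emptyset$.
Hence every map from $\P^1_K$ to $Y_K$ or $Y'_K$ is constant. By (A), the sets
$[Y,Y']$ and $[Y',Y]$ are therefore the sets of rational maps. If the functor
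were full, $\phi$ and $\phi^{-1}$ would be morphisms of varieties by
Proposition \ref{p.phi} b), which is impossible.
\end{proof}

\begin{thm}\label{t.faith}
There are a smooth projective curve $X$, a smooth projective threefold $Y$ and
two morphisms $\phi_0,\phi_1:X\to Y$ which are equal in $S_b^{-1}\Sm$ but not
in $S_b^{-1}\sC$.
\end{thm}

\begin{proof}
Let $W=W(D_1,D_2,D_1)$. Now $\Delta$ is a curve isomorphic to $D_1$. Let
$\Delta_0\subset\Delta$ be the finite set of wild points corresponding to
$D_1\cap D_2$. Above $\Delta-\Delta_0$, the inner lines form a $\P^1$-bundle
with coordinate $y_1=1/(x_3f_2)$. So $\rho$ is submersive on the strata
$\bar W-\Delta$, $\Delta-\Delta_0$ and the geometric points of $\Delta_0$. The
inclusion of $\Delta$ is submersive on these strata too. The curves
\[\{x_1=y_1=0\}\subset U_1,\qquad\{x_3=y_3=0\}\subset U_3\]
are the images of two sections $\sigma_0,\sigma_1:\Delta\to W$ of $\rho$.

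Let $G\subset W$ be the total transform of the exceptional divisor of the
second blow-up. It lies above $D_2$, it does not meet $U_1$, and its equation
in $U_3$ is $f_2$. Hence
\begin{equation}\label{eq.deg}
\deg\sigma_0^*\sO(G)=0,\qquad\deg\sigma_1^*\sO(G)=D_1\cdot D_2=2p.
\end{equation}
Moreover $\sO(G)$ is trivial locally over $\bar W-\Delta_0$. Indeed, $\rho$ is
an isomorphism outside $\Delta$, and $G$ is empty above a neighbourhood of
$\Delta-\Delta_0$.

Take $T$ as in Lemma \ref{l.cover}, and let $\Sigma\subset T$ be the inverse
image of $\Delta_0$. Put $Y=T\times_{\bar W}W$, with projection $\pi:Y\to T$,
and let $\sL$ be the inverse image of $\sO(G)$. Then $(\pi,\sL)\in\Phi(Y)$.
Let $X$ be a component of the smooth curve $T\times_{\bar W}\Delta$, and let
$\phi_i:X\to Y$ be induced by $\sigma_i$.

The generic values of $\phi_0$ and $\phi_1$ lie on one projective line over
$F(X)$, so $\phi_0=\phi_1$ in $S_b^{-1}\Sm$ by (A). On the other hand,
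$\phi_0^*\sL\not\simeq\phi_1^*\sL$ by \eqref{eq.deg}. Thus
$\Phi(\phi_0)\ne\Phi(\phi_1)$, and we conclude by Proposition \ref{p.phi} a).
\end{proof}

\section{Open questions}\label{s.open}

\begin{enumerate}
\item Let $F$ be perfect of characteristic $p$. Is
$S_b^{-1}\Sm^\proper\to S_b^{-1}\Sm$ fully faithful? By (B), a negative answer
would contradict resolution of singularities.
\item Is $[K,Y]\to\varprojlim_ZZ(K)/R$ bijective for every field $F$ and every
separable extension $K/F$? By Proposition \ref{p.reg}, this holds if the
regular proper models of $Y$ are cofinal. Surjectivity for $K=F$ already
contains a known problem. The centres of an $F$-rational place of $F(Y)$
define an element of the inverse limit, so by Theorem \ref{T1} every function
field with a rational place would embed in $F((t))$. This is hypothesis (R3)
of \cite{adf}, which is equivalent to their hypothesis (R4). It follows from
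local uniformisation and, to our knowledge, remains open for imperfect $F$;
see \cite{kk}.
\end{enumerate}

\end{document}
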